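\documentclass[twocolumn,superscriptaddress]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Chern insulators and exact particle pumping up to the speed limit\\ in a one-dimensional shaken optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Chern insulators and which exactly quantized pumps can be produced by shaking a one-dimensional bichromatic optical lattice. The system is the driven Aubry-Andr\'e model with wave number ratio $p/q$, fixed uniform tunneling $J$ and fixed potential depth. No high-frequency or adiabatic approximation is made. We prove that the Floquet bands can carry every set of Chern numbers allowed by magnetic translation symmetry. We then prove that at any filling $\nu=r/q$ some shaking of period $T$ pumps exactly $Q\neq0$ particles per cycle, leaving no excitations, if and only if $|Q|<(2JT/\pi)\sin\pi\nu$. No periodic nearest-neighbor chain with tunneling at most $J$ is faster, even if each of its bonds and sites is controlled separately. At half filling, sinusoidal shaking with two tuned parameters already pumps exactly one particle per shaking period, at a rate arbitrarily close to this limit.
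\end{abstract}

\maketitle

\section{Introduction}

The Thouless pump transports an integer number of particles in each cycle of a slow modulation, and this integer is a Chern number \cite{Thouless,TKNN}. It has been observed with ultracold atoms \cite{Lohse,Nakajima} and is now a standard probe of band topology \cite{Citro}. In Floquet language the pumped charge is the winding of a quasienergy band \cite{Kitagawa}. At finite frequency the winding band generically hybridizes with the bands that it crosses, and exact quantization is lost \cite{Privitera}.

Lattice shaking is among the simplest ways to drive cold atoms. Mei \emph{et al.} \cite{Mei} showed that a shaken bichromatic lattice realizes a driven Aubry-Andr\'e (AA) model. For two sites per cell, and to first order in the inverse frequency, they obtained a Chern insulator with $|C|=1$. An additional adiabatic sweep of the laser phase, lasting many shaking periods, then pumps one particle. Larger Chern numbers have been found for particular drives of AA lattices \cite{ZhouCDHM,LiuBO,Wan} and of other models \cite{ZhouGong,Yang}. These works give families of examples, and leave open the full set that one fixed lattice can reach.

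Much recent effort has gone into making the pump fast. Counterdiabatic terms \cite{LiuSTA,Chansky} require additional couplings, and discrete parameter jumps \cite{Yu} suppress the excitations without removing them at all momenta. Exact quantization at finite frequency is known for protocols that switch alternate bonds on and off \cite{Kitagawa,Budich}. Closest to the present work, Malikis and Cheianov \cite{MC} obtained a family of exact two-band pumps from the sinh-Gordon equation. Their protocols modulate the dimerization of the tunneling, which is absent from the AA model, and they left the highest possible frequency undetermined. Kang and Nagaosa \cite{Kang} derived a speed limit that reads $|Q|\le 2JT/q$ for one particle in a cell of $q$ equally spaced sites. Time-optimal bond modulation has also been studied for a single Bloch momentum \cite{Makarevich}.

Here we settle both the reachable Chern numbers and the reachable pumping rates for the model of Ref.~\cite{Mei}, at every rational wave number ratio. Only the positions of the two lattices are modulated. The Chern numbers turn out to be restricted by symmetry alone, Eq.~(\ref{chern}). Our main result, Eq.~(\ref{main}), is a necessary and sufficient condition for an exact pump with given charge, period and filling. It replaces the bound of Ref.~\cite{Kang} by the sharp one for filled bands. The key observation is that exact quantization, although it concerns a continuum of momenta, follows from finitely many conditions on the drive. For the sinusoidal shaking of Ref.~\cite{Mei} there are only two.

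Section II defines the model, and Sec.~III finds the effective Hamiltonians that shaking can generate. Section IV classifies the Chern insulators. Section V treats exact pumping and its speed limit, and Sec.~VI the sinusoidal drive. Section VII summarizes. The longer proofs are in the appendices.

\section{Periodically driven AA model}

We consider noninteracting fermions in the lowest band of a deep lattice, with a weaker lattice superimposed. Their wave number ratio is $\beta=p/q$, with $p,q$ coprime and $q\ge2$. We set $\hbar$ and the site spacing to one. In the frame of the deep lattice the single-particle Hamiltonian is \cite{Mei}
\begin{equation}
H(A,B)=Je^{iA}u+\frac{\Delta}{2}e^{-iB}v+\text{h.c.},\label{H}
\end{equation}
where $u|n\rangle=|n+1\rangle$, $v|n\rangle=e^{i(2\pi\beta n+\phi)}|n\rangle$, and $\phi$ is the laser phase. The constants $J,\Delta>0$ are arbitrary and never modulated. The function $A(t)$ is proportional to the velocity of the deep lattice, and $B(t)$ to the relative displacement of the two lattices. By a \emph{shaking protocol} we mean a pair of real $T$-periodic functions $A,B$ with zero mean and finitely many harmonics. Both lattices then move smoothly and periodically.

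The Hamiltonian couples the plane waves $|j\rangle$ with momenta $k_j=k+2\pi j/q$, $j=0,\dots,q-1$. In this basis $u=\text{diag}(e^{-ik_j})$ and $v=e^{i\phi}S^p$, where $S|j\rangle=|j+1 \bmod q\rangle$. Every operator built from $u$ and $v$ obeys
\begin{align}
X(k+2\pi/q,\phi)&=S^{-1}X(k,\phi)S,\label{bloch}\\
X(k,\phi+2\pi/q)&=u^{-\bar p}X(k,\phi)u^{\bar p},\label{mag}
\end{align}
where $p\bar p\equiv1 \pmod q$. Equation~(\ref{mag}) follows from $vu=e^{2\pi i\beta}uv$ and is the magnetic translation symmetry. A matrix function of $k$ that satisfies Eq.~(\ref{bloch}) at fixed $\phi$ will be called a Bloch matrix. All $k$ integrals run over a zone of length $2\pi/q$. The evolution operator over one period is denoted by $U$. It is analytic in $k$ and lies in $SU(q)$, because $H$ is traceless.

\section{The accessible effective Hamiltonians}

It is convenient to design the drive as a \emph{step sequence}, in which $A,B\in[0,2\pi)$ are piecewise constant. Since
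\begin{equation}
H(A+\pi,B+\pi)=-H(A,B),\label{echo}
\end{equation}
every step sequence can be undone exactly by another of the same duration.

A step sequence can be approximated by shaking protocols of the same duration. First replace $A$ by $A-2\pi$ during a fraction $A/2\pi$ of each step, and treat $B$ likewise. This leaves $H$ unchanged and makes both means vanish. Then take Fej\'er means of the Fourier series. They have zero mean, are bounded by $2\pi$, and converge in $L^1$. By Duhamel's formula the evolution operators converge uniformly in $\phi$ and in the strip $|\text{Im}\,k|\le1$. By Cauchy's estimate their $k$ derivatives converge on the real axis. Fej\'er means are $L^1$ contractions, so the convergence is uniform over any $L^1$-compact family of sequences. We refer to this procedure as smoothing.

Let $\mathfrak g$ be the real Lie algebra generated by the operators $-iH(A,B)$. Its complex span contains $u^{\pm1}$ and $v^{\pm1}$, and the monomials obey the sine algebra \cite{Fairlie}
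\begin{equation}
[u^av^b,u^{a'}v^{b'}]=(e^{2\pi i\beta a'b}-e^{2\pi i\beta ab'})u^{a+a'}v^{b+b'}.
\end{equation}
Thus a commutator can change $a$ by $\pm1$ whenever $q\nmid b$, and $b$ by $\pm1$ whenever $q\nmid a$. From $(a,b)=(0,1)$ we reach every $(a,1)$, then every pair with $q\nmid a$, and finally every pair with $q\nmid b$. The remaining monomials are multiples of the identity matrix. Hence $\mathfrak g$ consists of all traceless anti-Hermitian Laurent polynomials in $u$ and $v$.

It follows that \emph{for every smooth traceless Hermitian $X(k,\phi)$ obeying Eqs.~(\ref{bloch}) and (\ref{mag}), and every $\eta>0$, there is a shaking protocol with}
\begin{equation}
\sup_{k,\phi}\|U-e^{-iX}\|<\eta.\label{approx}
\end{equation}
Indeed, by Eq.~(\ref{echo}) the uniform closure of the step evolutions is a group. The Trotter formulas for sums and commutators show that it contains $e^{Y}$ for all $Y\in\mathfrak g$. The monomials with $0\le a,b<q$ form a basis of the $q\times q$ matrices, so $X=\sum f_{ab}u^av^b$ with $f_{00}=0$. The coefficients are $2\pi/q$-periodic in $k$ and $\phi$. They are therefore uniform limits of Laurent polynomials in $u^q=e^{-iqk}$ and $v^q=e^{iq\phi}$. Taking anti-Hermitian parts shows that $-iX$ is a uniform limit of elements of $\mathfrak g$, and smoothing gives Eq.~(\ref{approx}). The same proof applies to Bloch matrices at fixed $\phi$.

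Using commutators to generate polynomials in a continuous label, here $k$ and $\phi$, is an idea from ensemble control \cite{Li}. It gives approximations only. This suffices for gapped phases, while exact pumping will need a further argument.

\section{Chern insulators and edge states}

We first regard $\phi$ as a second momentum. Suppose that $U(k,\phi)$ has $q$ nonoverlapping quasienergy bands with projectors $P_j$. Their Chern numbers are
\begin{equation}
C_j=\frac{i}{2\pi}\int_0^{2\pi}\!d\phi\int dk\,\tr P_j[\partial_\phi P_j,\partial_kP_j].
\end{equation}
\emph{Integers $C_1,\dots,C_q$ are the Chern numbers of some shaking protocol if and only if}
\begin{equation}
\sum_jC_j=0,\qquad pC_j\equiv-1\pmod q\quad\text{for all }j.\label{chern}
\end{equation}
\emph{The eigenphases of $U$ can in addition be made arbitrarily close to $q$ constants equally spaced on the circle.}

The necessity of Eq.~(\ref{chern}) is the known Diophantine constraint \cite{TKNN,Dana}. The new statement is that shaking meets no other obstruction. Appendix A shows that any solution of Eq.~(\ref{chern}) belongs to a complete set of smooth orthogonal rank-one projectors $P_j$ obeying Eqs.~(\ref{bloch}) and (\ref{mag}). We apply Eq.~(\ref{approx}) to
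\begin{equation}
X=\frac{2\pi}{q}\sum_{j=1}^q\Big(j-\frac{q+1}{2}\Big)P_j.
\end{equation}
The eigenvalues of $e^{-iX}$ are constant and equally spaced. For small $\eta$ the eigenvalues and spectral projectors of $U$ are uniformly close to those of $e^{-iX}$, so the Chern numbers agree.

For $\beta=1/2$, the lattice of Ref.~\cite{Mei} therefore realizes every odd Chern number and no even one, with an arbitrarily large ratio of gap to bandwidth. On an open chain, the net numbers of edge branches at one end that traverse the gaps above and below band $j$ differ by $|C_j|$ \cite{Rudner}.

\section{Exact topological particle pumping}

We now keep $\phi$ fixed and let the shaking itself do the pumping. The atoms fill the range of a smooth Bloch projector $P(k)$ of rank $r$, where $0<r<q$. The filling is $\nu=r/q$. With $P_t=U(t)PU(t)^\dagger$, the current averaged over the bonds is
\begin{equation}
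I(t)=\int\frac{dk}{2\pi}\tr(P_t\,\partial_kH).\label{current}
\end{equation}
We call $(U,P)$ an \emph{exact pump} if $[U,P]=0$ for all $k$. The many-body state then returns to itself after each period, with no particle-hole excitations, and the same charge $Q=\int_0^TI\,dt$ crosses every bond.

This charge is a winding number \cite{Kitagawa}. The identity $U(t)^\dagger(\partial_kH)U(t)=i\partial_t[U(t)^\dagger\partial_kU(t)]$ gives
\begin{equation}
Q=\frac{i}{2\pi}\int dk\,\tr(PU^\dagger\partial_kU)=\frac{i}{2\pi}\oint d\ln\xi,\label{wind}
\end{equation}
where $\xi=\det(UP+1-P)$. In the second equality the terms with $\partial_kP$ drop out, because $\partial_kP$ is off-diagonal with respect to $P$. Moreover $i\tr P_t[\partial_tP_t,\partial_kP_t]=-\tr H\partial_kP_t$. An integration by parts thus identifies $Q$ with the Chern number of the actual evolving state on the $(k,t)$ torus.

Our main result is the following. \emph{For any $\beta=p/q$, $J$, $\Delta$, $\phi$, filling $\nu=r/q$ and integer $Q\ne0$, a shaking protocol of period $T$ giving an exact pump of charge $Q$ exists if and only if}
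\begin{equation}
T>T_*\equiv\frac{\pi|Q|}{2J\sin\pi\nu}.\label{main}
\end{equation}
\emph{The projector can be taken analytic in $k$, so that correlations decay exponentially. The condition remains necessary for every $q$-periodic nearest-neighbor chain with arbitrary on-site energies $V_n(t)$ and complex hoppings $|J_n(t)|\le J$.}

We prove necessity in this general setting. The velocity $\partial_kH$ does not contain $V_n$ and is real-linear in the $J_n$. Each $J_n$ is the mean of two numbers of modulus $J$. It therefore suffices to bound Eq.~(\ref{current}), at a given time and for an arbitrary smooth projector, when all $|J_n|=J$. A $q$-periodic change of the site phases then makes all hoppings equal to some $Je^{iA}$, and
\begin{equation}
I=-\frac{J}{\pi}\int_0^{2\pi}d\kappa\,f(\kappa)\sin(\kappa-A).
\end{equation}
Here $f(k_j)$ is the $j$th diagonal element of the projector. It satisfies $0\le f\le1$ and $\int f\,d\kappa=2\pi\nu$. Under these constraints $|I|$ is largest only when $f$ is the indicator of an arc of length $2\pi\nu$ centered on an extremum of the sine. Since $f$ is continuous, this case is excluded, and
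\begin{equation}
|I(t)|<\frac{2J}{\pi}\sin\pi\nu.\label{bound}
\end{equation}
Integration over a period gives Eq.~(\ref{main}).

Sufficiency is proved in Appendix B, along the following lines. The state that would saturate Eq.~(\ref{bound}) is a moving Fermi sea, which is a metal. If it flies freely until it has carried exactly $Q$ particles, its two Fermi points acquire the same phase modulo $2\pi$. An arbitrarily weak coupling between them then turns the sea into a smooth filled band with winding $Q$. This band crosses the empty levels at finitely many momenta, and all those crossings must remain exactly ungapped. That is a finite set of equations, which a short additional stage of shaking can solve exactly.

At half filling the infimum of the time per particle is $\pi/2J$. The bound of Ref.~\cite{Kang} gives $1/J$, and switching alternate bonds on for a full swap takes $\pi/J$. When bond modulation is available, the small-amplitude members of the two-band family of Ref.~\cite{MC} also approach $\pi/2J$. Equation~(\ref{main}) shows that this value is optimal and that bond modulation is unnecessary, and it extends both statements to every rational filling.

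The occupied band is a Floquet band and must be loaded. This can be done by shaking, to any accuracy, from any smooth Bloch projector $P_{\rm in}$ of rank $r$, such as a static band insulator. Complex vector bundles over a circle are trivial, so there is a smooth unitary Bloch matrix $L$ with $LP_{\rm in}L^\dagger=P$. Rephasing one frame vector makes $\det L=1$. Conjugation with $S^{qk/2\pi}$ turns $L$ into a loop in the simply connected group $SU(q)$. Subdividing a contraction of this loop expresses $L$ as a finite product of factors $e^{-iX}$, each covered by Sec.~III. A single preparation stage thus yields $\tilde P$ with $\|\tilde P-P\|\le\eta$, for any $\eta>0$. Unitary evolution conserves this distance. By Eq.~(\ref{current}), the charge $Q_N$ pumped in the $N$th cycle obeys
\begin{equation}
|Q_N-Q|\le2JT\eta\qquad\text{for all }N.
\end{equation}

\section{Pumping with sinusoidal shaking}

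The general construction may use many harmonics. For the lattice of Ref.~\cite{Mei} one is enough. We take $\beta=1/2$, $\phi=0$, $A=\alpha_1\cos\omega t$ and $B=\alpha_2\sin\omega t$, with the two shaking amplitudes set independently. In the sublattice basis,
\begin{equation}
H=2J\cos(k-\alpha_1\cos\omega t)\sigma_x+\Delta\cos(\alpha_2\sin\omega t)\sigma_z.\label{Hsin}
\end{equation}
Let $\mathcal J_m$ be the Bessel functions and $z_0\simeq2.405$ the first zero of $\mathcal J_0$. \emph{For all sufficiently small nonzero $\alpha_1$ and $\Delta/J$ there are values}
\begin{equation}
\begin{split}
\omega&=4J\mathcal J_0(\alpha_1)\,[1+O(\Delta^2/J^2)],\\
\alpha_2&=z_0+\frac{\alpha_1^2}{2z_0}+O(\alpha_1^4+\Delta^2/J^2),
\end{split}\label{magic}
\end{equation}
\emph{analytic in $\alpha_1$ and $\Delta/J$, at which the two Floquet bands of Eq.~(\ref{Hsin}) are exact pumps with $Q=+1$ and $Q=-1$.} The proof is in Appendix C. The error terms only locate the working point. At that point the quantization has no correction.

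The first condition makes the drive resonant with the full bandwidth, which is the energy difference between the two Fermi points of the moving sea. The second cancels Bragg reflection at $k=\pi/2$, in the manner of coherent destruction of tunneling \cite{Grossmann}. One particle is transported in every shaking period, and no sweep of the laser phase is needed. The mean current $\omega/2\pi$ is a fraction $\mathcal J_0(\alpha_1)+O(\Delta^2/J^2)$ of the limit $2J/\pi$. The mean displacement of the atoms is one unit cell per period, so the density shift proposed as a signal in Ref.~\cite{Mei} can still be used.

\section{Summary}

We have characterized the Chern numbers and the exact pumps that are available in a shaken bichromatic lattice. Magnetic translation symmetry is the only restriction on the former, apart from their vanishing sum. The current of a moving Fermi sea is the only restriction on the latter. At half filling a single-frequency drive approaches this current with exact quantization.

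These are statements about the noninteracting tight-binding model. Like other exact finite-frequency pumps, ours require tuned parameters. Unlike that of Ref.~\cite{MC}, our occupied band is not required to be the ground state of the initial Hamiltonian, and we have shown only that it can be loaded to arbitrary accuracy. The general proofs do not bound the number of harmonics, the loading time or the period needed in Sec.~IV. Such bounds would be needed to estimate the excitation of higher lattice bands.

\appendix

\section{Proof of Equation (\ref{chern})}

Define a rank-$q$ Hermitian vector bundle $E$ over the torus $(\mathbb R/\frac{2\pi}{q}\mathbb Z)^2$ by gluing with $S^{-1}$ in the $k$ direction and with $u^{-\bar p}$ in the $\phi$ direction. The gluings are compatible because $u$ obeys Eq.~(\ref{bloch}). Projectors satisfying Eqs.~(\ref{bloch}) and (\ref{mag}) correspond to subbundles of $E$.

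For a line subbundle, choose a smooth unit vector $\psi(k,\phi)$ in it with $\psi(k+2\pi/q,\phi)=S^{-1}\psi(k,\phi)$. This is possible since line bundles over a cylinder are trivial. Then
\begin{equation}
\psi(k,\phi+2\pi/q)=e^{-i\vartheta(k,\phi)}u^{-\bar p}\psi(k,\phi),
\end{equation}
where $\vartheta$ increases by $2\pi\ell$ across the zone. The integer $\ell$ is the degree of the subbundle, for a suitable orientation of the torus. Since $\det u^{-\bar p}\propto e^{iq\bar pk}$, the same rule applied to $\det E$ gives $\deg E=\bar p$.

The Chern number is the change of the Wannier center $x_c(\phi)=\frac{i}{2\pi}\int dk\langle\psi|\partial_k\psi\rangle$ as $\phi$ increases by $2\pi$. Using $\partial_ku^{-\bar p}=i\bar p\,u^{-\bar p}$ we find $x_c(\phi+2\pi/q)-x_c(\phi)=\ell-\bar p/q$, and hence
\begin{equation}
C=q\ell-\bar p.\label{deg}
\end{equation}
The degrees of the $q$ bands add up to $\bar p$, so Eq.~(\ref{chern}) is necessary.

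Conversely, Eq.~(\ref{chern}) implies that the numbers $\ell_j=(C_j+\bar p)/q$ are integers with sum $\bar p$. Smooth Hermitian vector bundles over a closed connected oriented surface are classified up to unitary isomorphism by rank and degree \cite{Husemoller}. Thus $E$ is an orthogonal sum of line bundles of degrees $\ell_j$. By Eq.~(\ref{deg}) their projectors have the required Chern numbers, and Sec.~IV completes the proof.

\section{Proof of Equation (\ref{main})}

Let $T>T_*$. We build a reference pump, show that finitely many matching conditions transfer its properties to a nearby operator, and solve these conditions by shaking. We write $\|X\|_3$ for the largest operator norm of $X$ and its first three $k$ derivatives over the zone.

\subsection{The reference pump}

For $T_*<T_0<T$ put $\theta(\kappa)=2JT_0\cos\kappa$. Free flight for a time $T_0$ gives $W_0(k)=\text{diag}(e^{-i\theta(k_j)})$. Define $\delta\in(0,\pi)$ and $k_F$ by
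\begin{equation}
\cos\delta=\text{sgn}(Q)\frac{T_*}{T_0},\qquad k_F=\delta-\frac\pi2-\pi\nu.
\end{equation}
With $\varphi_j=\pi(j-r)/q$, a trigonometric identity gives
\begin{multline}
\theta(k_F+2\pi j/q)-\theta(k_F)\\
=2\pi Q\,\frac{\sin(\pi j/q)}{\sin\pi\nu}\,(\cos\varphi_j-\sin\varphi_j\tan\delta).\label{res}
\end{multline}
For $j=r$ this is $2\pi Q$. For $j\ne0,r$ it is strictly monotonic in $T_0$, so it is a multiple of $2\pi$ for at most countably many $T_0$. We fix $T_0$ outside these values. At $k=k_F$ the levels $0$ and $r$ are then degenerate with each other and with no other level.

Let $K$ be the set of points of the zone at which two eigenvalues of $W_0$ coincide. Let $\rho(k)$ be the distance to $K$ modulo $2\pi/q$. Each difference $\theta(k_i)-\theta(k_j)$ with $i\ne j$ is a nonconstant sinusoid in $k$. Hence $K$ is finite and every coincidence has order at most two. Any two eigenvalues of $W_0$ therefore differ by at least a positive constant times $\rho^2$.

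Write $k=k_F+y$, and let $\tau_{x,z}$ be Pauli matrices on the levels $0$ and $r$, with $\tau_z=1$ on level $0$. On these levels $W_0$ is a scalar phase times $e^{-i\zeta\tau_z}$, where
\begin{equation}
\zeta(y)=2JT_0\sin\pi\nu\,[\cos\delta-\cos(\delta+y)].
\end{equation}
Note that $\zeta(0)=0$ and $\zeta'(0)>0$. Choose a window $|y|\le y_0<\pi/q$ in which $\zeta$ has the sign of $y$, $|\zeta|\le1$, and these two eigenvalues stay apart from all the others. Take a smooth function $\chi(y)$ supported inside the window, with $\chi(0)=1$. For small $g>0$ define a smooth $SU(q)$ Bloch matrix $W_g$ by the replacement
\begin{equation}
\zeta\tau_z\to\zeta\tau_z+g\chi\tau_x\label{repl}
\end{equation}
in $W_0$. Then $\|W_g-W_0\|_3\to0$ as $g\to0$.

Outside the window, let $P_g$ project on the $r$ plane waves with momenta in $(k_F,k_F+2\pi\nu)$. Inside, let it project on the levels $1,\dots,r-1$ and on the upper eigenvector of the matrix (\ref{repl}). That matrix never vanishes. Where $\chi=0$, its upper eigenvector is level $0$ for $y>0$ and level $r$ for $y<0$. Thus $P_g$ is a smooth Bloch projector commuting with $W_g$.

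The splitting of the modified pair is $2\sin\sqrt{\zeta^2+g^2\chi^2}$, which for small $g$ is at least its unmodified value $2|\sin\zeta|$. The pair also stays apart from the other levels. Consequently the occupied and empty eigenvalues of $W_g$ differ by at least
\begin{equation}
\gamma(k)=c\,\rho(k)^2,\label{gap}
\end{equation}
with $c>0$ \emph{independent of} $g$.

As $g\to0$, the determinant $\xi_g$ of $W_g$ on the range of $P_g$ tends uniformly to $\exp[-i\sum_{j=0}^{r-1}\theta(k_j)]$ on $k_F\le k\le k_F+2\pi/q$. Across this interval the sum increases by $\theta(k_F+2\pi\nu)-\theta(k_F)=2\pi Q$. So $(W_g,P_g)$ has winding $Q$, in the sense of Eq.~(\ref{wind}), for all small $g$.

\subsection{Reduction to finitely many conditions}

Denote by $[X]$ the values of $X$ and its first two derivatives at the points of $K$. We claim that there is an $\eta>0$, independent of $g$, with the following property. If an analytic unitary Bloch matrix $U$ satisfies
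\begin{equation}
[U]=[W_g],\qquad\|U-W_g\|_3\le\eta,\label{match}
\end{equation}
then it commutes with an analytic Bloch projector of rank $r$ and has winding $Q$ on it.

Taylor's theorem gives $\|U-W_g\|\le\eta\rho^3/6$ at each $k$. For small $\eta$ this is at most $\gamma/4$. For $k\notin K$, surround each occupied eigenvalue of $W_g$ by a disk of radius $\gamma/2$. The boundary of their union has length at most $\pi r\gamma$. By Eq.~(\ref{gap}), the resolvents of $W_g$ and $U$ on it have norms at most $2/\gamma$ and $4/\gamma$. Let $P$ be the spectral projector of $U$ for the enclosed eigenvalues. The contour integral of the resolvent identity yields
\begin{equation}
\|P-P_g\|\le\frac{4r}{\gamma}\|U-W_g\|\le\frac{2r\eta}{3c}\,\rho.\label{close}
\end{equation}
For small $\eta$, $P$ therefore has rank $r$. It extends continuously to $K$, where it equals $P_g$. The construction respects Eq.~(\ref{bloch}).

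By Rellich's theorem, a Hermitian matrix analytic in one real variable has an analytic orthonormal eigenbasis \cite{Kato}. Applied to a local logarithm, this gives such a basis for $U$ near any $k$. On each side of that point $P$ is a continuous spectral projector, so it projects on a fixed subset of the basis. Continuity at the point forces the two subsets to agree. Hence $P$ is analytic.

Finally, Eq.~(\ref{close}) gives $|\xi-\xi_g|=O(\eta)$ uniformly in $k$ and $g$. Both functions have modulus one, so for small $\eta$ their windings agree. This proves the claim.

\subsection{Solving the conditions by shaking}

The data $[X]$ of smooth $SU(q)$-valued functions form a Lie group $G$ of dimension $D=3|K|(q^2-1)$, with product $[X][Y]=[XY]$. The algebra $\mathfrak g$ maps onto the Lie algebra of $G$. To see this, expand the desired data in the basis $u^av^b$ as in Sec.~III. The function $u^q=e^{-iqk}$ has nonzero derivative and takes distinct values on $K$. Hermite interpolation by polynomials in $u^q$ thus matches each coefficient through second order. The anti-Hermitian part of the result is the required element of $\mathfrak g$.

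We now use Krener's theorem in the following form \cite{Krener}. Suppose that a family of smooth vector fields and their iterated brackets span every tangent space of a $D$-dimensional manifold. Then, from any starting point, there are $D$ fields of the family and arbitrarily small positive times $t_1,\dots,t_D$ at which the endpoint of the successive flows has rank $D$ as a function of the times.

Apply this to the right-invariant fields $[-iH(A,B)]$ on $G$. Run the resulting $D$ steps with durations $t_i+x_i$, and then undo the sequence with durations $t_i$ by Eq.~(\ref{echo}). Call the total evolution $R_{\bm x}$. It satisfies $R_{\bm0}=1$, and $\bm x\mapsto[R_{\bm x}]$ is a coordinate chart of $G$ on a small ball $\mathcal B$ around $\bm 0$. The duration can be made as short as we like, and $\|R_{\bm x}-1\|_3$ tends to zero with it. We choose it shorter than $T-T_0$ and such that
\begin{equation}
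\|R_{\bm x}W_0-W_0\|_3<\eta/3\qquad(\bm x\in\mathcal B).
\end{equation}

Only now do we fix $g$. This order is allowed because $\eta$ does not depend on $g$. We take $g$ so small that $\|W_g-W_0\|_3<\eta/3$ and $[W_gW_0^{-1}]=[R_{\bm x_*}]$ for an interior point $\bm x_*$ of $\mathcal B$. Let $\mathcal B'$ be a closed ball centered at $\bm x_*$ in the interior of $\mathcal B$.

The cycle has three stages. The first lasts $T_0$ and has $A=0$, while $B$ alternates between $0$ and $\pi$ in equal steps. As the number of steps grows, its evolution tends to $W_0$ by the Trotter formula. The convergence is uniform for $|\text{Im}\,k|\le1$ and hence holds in $\|\cdot\|_3$. The second stage is $R_{\bm x}$. The third fills the time remaining until $T$ with one step and its inverse.

We smooth this family of sequences with a common Fej\'er order. The result is a family of shaking protocols of period $T$ whose evolution operators $U_{\bm x}$ depend continuously on $\bm x\in\mathcal B'$. The error $\sup_{\bm x}\|U_{\bm x}-R_{\bm x}W_0\|_3$ can be made arbitrarily small, in particular less than $\eta/3$. In our chart, $[U_{\bm x}W_0^{-1}]$ then has coordinates $\bm x+\bm e(\bm x)$, where $\bm e$ is continuous and can be made smaller than the radius of $\mathcal B'$.

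The map $\bm x\mapsto\bm x_*-\bm e(\bm x)$ sends $\mathcal B'$ into itself, so it has a fixed point by Brouwer's theorem. At this point $[U_{\bm x}]=[W_g]$ holds exactly, and the three estimates give $\|U_{\bm x}-W_g\|_3<\eta$. Equation~(\ref{match}) is satisfied, and the protocol is an exact pump of charge $Q$.

\section{Derivation of Equation (\ref{magic})}

Put $s=\omega t-\pi/2$, $\lambda=4J/\omega$, $d=\Delta/\omega$ and $\mu(s)=\cos(\alpha_2\cos s)$. The shift of the time origin only conjugates $U$. The evolution in $s$ is generated by
\begin{equation}
h(k,s)=\frac\lambda2\cos(k+\alpha_1\sin s)\sigma_x+d\,\mu(s)\sigma_z.
\end{equation}
This matrix is real and satisfies
\begin{equation}
\begin{split}
h(k,s+\pi)&=h(k,-s)=h(-k,s),\\
h(k+\pi,s)&=\sigma_zh(k,s)\sigma_z.
\end{split}\label{sym}
\end{equation}
Reversing $\alpha_1$ is equivalent to reversing $k$, and reversing $d$ is equivalent to conjugation with $\sigma_x$. Up to $O(d^2)$, the evolution from $0$ to $s_1$ is
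\begin{equation}
e^{-i\Theta(s_1)\sigma_x/2}-id\int_0^{s_1}\!ds\,\mu\,(\sigma_z\cos\tilde\Theta+\sigma_y\sin\tilde\Theta),\label{dyson}
\end{equation}
where $\Theta(s)=\lambda\int_0^s\cos(k+\alpha_1\sin s')ds'$ and $\tilde\Theta=\Theta(s)-\Theta(s_1)/2$.

We first close both quasienergy gaps. Let $V(k)$ be the evolution from $0$ to $\pi$. Equation~(\ref{sym}) gives $U(k)=V(-k)V(k)$, and so
\begin{equation}
U(0)=V(0)^2,\qquad U(\pi/2)=[\sigma_zV(\pi/2)]^2.
\end{equation}
A traceless $2\times2$ matrix squares to minus its determinant. Hence $U(0)=-1$ and $U(\pi/2)=1$ whenever the two real functions
\begin{equation}
F_1=\frac12\tr V(0),\qquad F_2=\frac{i}{2d}\tr[\sigma_zV(\pi/2)]
\end{equation}
vanish. By the symmetries above, both are analytic at $d=0$ and even in each of $\alpha_1$ and $d$. At $\alpha_1=d=0$ they equal $\cos(\pi\lambda/2)$ and $\pi\mathcal J_0(\alpha_2)$, which have simple zeros at $\lambda=1$ and $\alpha_2=z_0$. The implicit function theorem gives exact solutions $\lambda(\alpha_1,d)$ and $\alpha_2(\alpha_1,d)$, analytic and even in each argument. The relation $\Delta/J=4d/\lambda$ can be inverted near $d=0$.

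At $d=0$ we have $F_1=\cos[\pi\lambda\mathcal J_0(\alpha_1)/2]$, so $\lambda=1/\mathcal J_0(\alpha_1)$. For $k=\pi/2$ and $s_1=\pi$ we then have $\tilde\Theta=\alpha_1\cos s+O(\alpha_1^3)$, and Eq.~(\ref{dyson}) gives
\begin{equation}
F_2=\pi\mathcal J_0(\alpha_2)+\frac\pi2\alpha_1^2\mathcal J_0''(\alpha_2)+O(\alpha_1^4).
\end{equation}
With $\mathcal J_0''(z_0)=-\mathcal J_0'(z_0)/z_0$ this yields the expansions in Eq.~(\ref{magic}).

It remains to show that the bands wind. Write $U=w_0-i\bm w\cdot\bm\sigma$. Equation~(\ref{sym}) and the reality of $h$ imply $U(k)^T=U(-k)$. Thus $w_y$ is odd in $k$, and therefore in $\alpha_1$. It is also odd in $d$. Consequently $w_y=k\alpha_1d\,\Gamma$, with $\Gamma$ analytic in $k$ and all four parameters. For $\lambda=1$ and $s_1=2\pi$, the phase $\tilde\Theta$ has constant term $s-\pi$, no terms linear in $k$ or $\alpha_1$ alone, and mixed term $-k\alpha_1(1-\cos s)$. At $k=\alpha_1=d=0$, $\lambda=1$ and $\alpha_2=z_0$, Eq.~(\ref{dyson}) therefore gives
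\begin{equation}
\Gamma=\int_0^{2\pi}\!ds\,\mu\cos s\,(1-\cos s)=\pi\mathcal J_2(z_0)\ne0.
\end{equation}
So there is a small fixed $\epsilon>0$ such that, for all small nonzero $\alpha_1$ and $d$, the only zero of $w_y$ in $|k|\le\epsilon$ is a simple zero at $k=0$.

On $\epsilon\le k\le\pi-\epsilon$, the function $w_x$ converges together with its derivative to $\sin(\pi\cos k)$ as $\alpha_1,d\to0$. It thus has exactly one zero there, which is simple. On the solution of $F_1=F_2=0$ we have $\bm w(0)=\bm w(\pi/2)=0$, so this zero is $\pi/2$.

It follows that $\bm w=\bm m(k)\sin2k$ with $\bm m$ analytic and nowhere zero. Then $P=(1+\bm m\cdot\bm\sigma/|\bm m|)/2$ is an analytic Bloch projector commuting with $U$, and its eigenvalue is
\begin{equation}
\xi=w_0-i|\bm m|\sin2k.
\end{equation}
As $k$ runs from $0$ to $\pi$, $\xi$ moves from $-1$ to $1$ through the lower half plane and returns through the upper half plane. By Eq.~(\ref{wind}), $P$ pumps $Q=-1$ and $1-P$ pumps $Q=+1$.

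\end{document}
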